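\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\cL{\mathcal{L}}
\def\eps{\varepsilon}
\def\vs{\varsigma}
\def\lap{\lessapprox}
\def\gap{\gtrapprox}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[The fractional obstacle problem with supercritical drift]{The fractional obstacle problem with supercritical drift: optimal regularity of free boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the obstacle problem for $(-\Delta)^s+b\cdot\nabla$ with $s<\frac12$, where the drift is the term of highest order. We prove that the free boundary is $C^\infty$ near the regular points at which $b$ is transversal to it. Near the regular points at which $b$ is tangent, and for $\frac14<s<\frac12$, the free boundary is $C^p$ with $p=\frac1{1-2s}$, up to an arbitrarily small loss when $p$ is an integer. We also compute its first singular term. The exponent is optimal: for every $s<\frac12$ there is a smooth obstacle whose free boundary is no better than $C^p$.
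\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq2$, $\varphi\in C_c^\infty(\R^n)$ and $b\in\R^n$. The obstacle problem
\begin{equation}\label{OP}
\min\{(-\Delta)^su+b\cdot\nabla u,\ u-\varphi\}=0\quad\text{in }\R^n
\end{equation}
describes the optimal stopping of a stable process which is also transported with constant velocity. We are interested in the smoothness of the free boundary $\Gamma=\partial\{u>\varphi\}$. Without drift, $\Gamma$ is $C^{1,\gamma}$ near its regular points \cite{CSS08}, and in fact $C^\infty$ \cite{JN17,KRS19}. See \cite{CRS17,AR20,BRW25} for other stable operators.

With a drift, the theory depends on which term has the higher order. For $s>\frac12$, the $C^{1,\gamma}$ regularity near regular points comes from \cite{PP15,GPPS17}, and Kukuljan \cite{Kuk21} improved it to $C^\infty$ for irrational $s$. For $s=\frac12$, the $C^{1,\gamma}$ regularity is proved in \cite{FR18}. These works need the order of the drift not to exceed that of the diffusion. For $s<\frac12$ the linear equation is studied in \cite{EP16,ZZ18}. The closest result on free boundaries in this range is the $C^{1,\gamma}$ theorem of \cite{RT24} for the parabolic problem, where the solution increases in the direction of the first order term. Higher regularity for the parabolic problem was recently obtained for $s>\frac12$ in \cite{SW26}.

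Here we study the higher regularity of $\Gamma$ in the supercritical regime $s<\frac12$, $b\neq0$. The order of vanishing of $u-\varphi$ now depends on the direction in which the drift crosses $\Gamma$, so there are three model profiles.

\begin{definition}
Let $w=u-\varphi$. Let $D_r$ be the linear map that multiplies $b$ by $r^{2s}$ and the vectors orthogonal to $b$ by $r$. A point $x_0\in\Gamma$ is \emph{regular} if, for some $a>0$ and some unit vector $\nu$, one of the following holds locally uniformly as $r\to0$:
\begin{itemize}
\item[(I)] $b\cdot\nu<0$ and $r^{-1}w(x_0+rx)\to a(x\cdot\nu)_+$;
\item[(II)] $b\cdot\nu>0$ and $r^{-2}w(x_0+rx)\to a(x\cdot\nu)_+^2$;
\item[(III)] $b\cdot\nu=0$ and $r^{-1-s}w(x_0+D_rx)\to a(x\cdot\nu)_+^{1+s}$.
\end{itemize}
We call $x_0$ \emph{transversal} in the first two cases and \emph{characteristic} in the third.
\end{definition}

Cases (I) and (II) are the continuous fit and the smooth fit of optimal stopping; see \cite{AK05}. Tangency cannot be avoided, since $b$ is tangent somewhere to every closed $C^1$ hypersurface. Our main result is the following.

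\begin{theorem}\label{main}
Let $s\in(0,\frac12)$, $b\neq0$ and $p=\frac1{1-2s}$. Let $u$ solve \eqref{OP}, and let $x_0$ be a regular point.
\begin{itemize}
\item[(a)] If $x_0$ is transversal, then $\Gamma$ is $C^\infty$ near $x_0$.
\item[(b)] If $x_0$ is characteristic and $s>\frac14$, then near $x_0$ the free boundary is $C^p$ when $p\notin\N$, and $C^\theta$ for all $\theta<p$ when $p\in\N$.
\end{itemize}
In both cases all free boundary points close to $x_0$ are regular.
\end{theorem}

The exponent $p$ cannot be improved.

\begin{theorem}\label{example}
For every $s\in(0,\frac12)$ and $b\ne0$ there is an obstacle $\varphi\in C_c^\infty(\R^n)$ whose contact set is a uniformly convex body, with a boundary that is not $C^\theta$ for any $\theta>\frac1{1-2s}$. If $s>\frac14$, this failure occurs at a regular point.
\end{theorem}

Thus the conclusion of \cite{Kuk21} persists for all $s<\frac12$ at transversal points, and is false at characteristic ones. Note that $p\to\infty$ as $s\uparrow\frac12$. For $s\le\frac14$ we prove no positive result at characteristic points. In that range $D_r$ no longer flattens a curved free boundary, and we only have the obstruction in Theorem \ref{example}. We do not study the points that are not regular.

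\subsection{Strategy of the proof}

Let $b=e_1$ and think of $t=x_1$ as time. Near a transversal point, $\Gamma$ is a graph $t=\tau(z)$. The shear $t\mapsto t-\tau(z)$ preserves the drift. It turns the equation for $\nabla w$ into a fractional heat equation in $z$, with an error that is smoothing in $z$. As in \cite{AR20,Kuk21}, the normal is a quotient of derivatives of $w$, and we can bootstrap.

Near a characteristic point, write $\Gamma=\{x_n=g(x')\}$ and $\beta=-\partial_tg$. At distance $y$ from $\Gamma$, the drift has size $|\beta|/y$ and the diffusion has size $y^{-2s}$. So the drift dominates in a layer of thickness $\ell=|\beta|^p$. Above the layer we prove a boundary Harnack inequality by blow-up, in the manner of \cite{AR20,Kuk21}. Inside it we use the transversal theory, with uniform constants. We then differentiate tangentially, using Alinhac's good unknown \cite{Ali89}, and show that each derivative costs only $(y+\ell)^{-1/p}$. We can therefore take almost $p$ derivatives.

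Finally, we compare $\partial_nw$ on each vertical line with the renewal function of a one-dimensional L\'evy process. Its Laplace transform is explicit, and this gives both the endpoint and its optimality. Tangential regularity followed by a reduction to one dimension is also used in \cite{SW26}. There the smoothness is limited by distant singular points, whereas our obstruction is local.

\subsection{The singular term}

Set
\[
E_p(\xi)=\frac{|\xi|^p}{2\sin(\pi p/2)}\quad\text{if }p\notin2\N,\qquad
E_p(\xi)=\frac{(-1)^{p/2}}{\pi}\,\xi^p\log|\xi|\quad\text{if }p\in2\N .
\]

\begin{theorem}\label{expansion}
Let $s\in(\frac14,\frac12)$ and $b=e_1$. Let $0$ be a characteristic regular point with $\nu=e_n$, and write $\Gamma=\{x_n=g(x')\}$ near $0$. Then there is $\delta>0$ such that
\[
g+E_p\left(\frac{\partial_1g}{(1+|\nabla g|^2)^s}\right)\in C^{p+\delta}
\]
near $0$. This holds in all variables if $p\notin\N$, and in the variable $x_1$ if $p\in\N$. In particular, if $\partial_{11}g(0)\neq0$, then $g\notin C^\theta$ for every $\theta>p$.
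\end{theorem}

\subsection{Organization of the paper}

Section \ref{S2} collects notation and basic tools. Section \ref{S3} treats transversal boundaries, and Section \ref{S4} contains the boundary Harnack inequality. Sections \ref{S5}--\ref{S7} are devoted to characteristic points. The three theorems are proved in Section \ref{S8}.

\section{Notation and preliminaries}\label{S2}

We set $\alpha=2s<1$, so that $p=1/(1-\alpha)$. After a rotation and a dilation, $b=e_1$. We write $x=(t,z)=(x',x_n)$ and $x'=(t,x'')$. Then $D_r(t,z)=(r^\alpha t,rz)$, and we put
\[
Q_r(x_0)=\{|t-t_0|<r^\alpha,\ |z-z_0|<r\},\qquad Q_r=Q_r(0).
\]
The same symbols are used in the space of the variable $x'$. We write $\|\cdot\|_Q$ for the supremum norm on $Q$. In estimates, $C^0$ and $C^1$ stand for $L^\infty$ and Lipschitz. We use the classical fact that a function which is uniformly $C^\gamma$ in each variable, with $\gamma\notin\N$, is $C^\gamma$.

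\subsection{Truncated operators}

A \emph{bump at scale $R$} is a function $R^{-n}\psi(\cdot/R)$, with $\psi\in C_c^\infty(B_1)$ fixed. We decompose the kernel of $L=(-\Delta)^s$ as $K=\sum_{R\in2^{\mathbb Z}}R^{-\alpha}\psi_R$, where the $\psi_R$ are nonnegative radial bumps supported in annuli. Let $K_r=\sum_{R>r}R^{-\alpha}\psi_R$. For $0\le\mu\le1$ we define
\begin{gather*}
\psi\star u(t,z)=\int\psi(\xi,\zeta)\,u(t+\mu\xi,z+\zeta)\,d\xi\,d\zeta,\\
\cL_\mu u=\partial_tu+\int\big(u(t,z)-u(t+\mu\xi,z+\zeta)\big)K(\xi,\zeta)\,d\xi\,d\zeta,\qquad
\cL_\mu^ru=\cL_\mu u+K_r\star u .
\end{gather*}
When $\mu=1$ we drop the index and write $*$ for $\star$. The dilation $D_r$ turns $\cL$ into $r^{-\alpha}\cL_\mu$ with $\mu=r^{1-\alpha}$. No constant below depends on $\mu$.

The operator $\cL^r_\mu$ has range $r$ and a positive zero order coefficient comparable to $r^{-\alpha}$. If $\cL_\mu^ru=\phi$ in $Q_r$, then integration against a test function gives, for every constant $c$,
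\begin{equation}\label{test}
|c|\le\|\phi-c\|_{Q_r}+Cr^{-\alpha}\sup|u|.
\end{equation}
Here and below, the supremum is over the points involved in the equation.

\begin{lemma}\label{interior}
Let $\mu r\le r^\alpha$ and $\nabla_\mu=(\mu\partial_t,\nabla_z)$. Suppose that $\cL^r_\mu u=\phi$ in $\{-r^\alpha<t\le\mu r,\ |z|<r\}$, and that $|u|\le M$.
\begin{itemize}
\item[(a)] If $m\geq1$ and $r^{\alpha+j}|\nabla^j_\mu\phi|\le M$ for $0\le j\le m$, then
\[r^m|\nabla_\mu^mu(0)|+r^\alpha|\partial_tu(0)|\le C_mM.\]
\item[(b)] If $u,\phi\in C^\gamma$ with $\gamma\ge0$, then $u\in C^{\gamma+\delta}$ in the interior, with the corresponding estimate, whenever $\delta<\alpha$ and $\gamma+\delta\notin\N$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $(t,\xi,z)\mapsto u(t+\mu\xi,z)$ solves a truncated fractional heat equation in $(-r^\alpha/2,0]\times B_{r/2}\subset\R^{1+n}$. Apply the interior H\"older estimate \cite[Theorem 1.3]{FR17} to cut-offs of its incremental quotients. The bound on $\partial_tu$ then follows from the equation.
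\end{proof}

\subsection{The height function and the comparison principle}

By a solution of \eqref{OP} we mean a bounded, Lipschitz, semiconvex function that satisfies the equation a.e. The solution that vanishes at infinity is of this kind, since it is a supremum of averages of translates of $\varphi$. We only use that $w=u-\varphi$ has these three properties and solves $\min\{\cL w-f,w\}=0$ near the point under study, with $f$ smooth. This is preserved when $w$ is multiplied by a cut-off.

Let $\Omega=\{w>0\}$. By Lemma \ref{interior}, $w$ is smooth in $\Omega$. The function $F=f-Lw$ is $C^{1-\alpha}$, the function $F_r=f+K_r*w$ is smooth, and
\begin{equation}\label{height}
\partial_tw\ge F,\qquad \cL^rw\ge F_r,\qquad\text{with equalities in }\Omega .
\end{equation}

Suppose that $\Omega$ is locally a Lipschitz epigraph in some direction, with inner normal $\nu$. We call a function \emph{admissible} if it is bounded, is locally Lipschitz in $\Omega$, vanishes outside $\Omega$, and tends to zero at a.e.\ boundary point with $b\cdot\nu>0$.

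The derivatives of $w$ are admissible. Indeed, let $x_1$ be a point of differentiability of $\Gamma$ with $b\cdot\nu>0$. Then $F(x_1)=0$, because $F\le0$ in the interior of $\Omega^c$ and $w(x_1+te_1)>0$ for small $t>0$. Integrating in $t$ gives $w=o(|x-x_1|)$, so $\nabla w\to0$ at $x_1$ by semiconvexity.

\begin{lemma}\label{comparison}
Let $u$ be locally integrable and locally Lipschitz in $\Omega$, with $u_+$ admissible. The case $\Omega=\R^n$ is allowed.
\begin{itemize}
\item[(a)] Let $Q$ be open and bounded, and let $0<r\le\infty$. Suppose that $\cL^r_\mu u\le0$ a.e.\ in $Q\cap\{u>0\}$, and that $u\le0$ at the points of $Q^c$ within distance $r$ of $Q$. Then $u\le0$ in $Q$.
\item[(b)] There is $C$ such that, if $r\le1$, $u\le M$ in $Q_{Cr}$ and $\cL_\mu^ru\le-CMr^{-\alpha}$ in $Q_{Cr}\cap\{u>0\}$, then $u\le0$ in $Q_r$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The function $U=u_+\mathbf 1_Q$ satisfies $\cL^r_\mu U\le0$ a.e.\ in $\Omega$. Since $U$ has compact support, we may take $r<\infty$. Let $y$ be the height above $\partial\Omega$, test with
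\begin{equation}\label{cutoff}
\chi_h=\min\{(y/h-1)_+,1\},
\end{equation}
and let $h\to0$. The jump part of the operator, applied to $\chi_h$, is $O(|y|^{-\alpha})$ and has a nonnegative limit in $\Omega$. Admissibility gives $\int U(\partial_t\chi_h)_+\to0$. Hence $\|K_r\|_{L^1}\int U\le0$.

(b) Apply (a) to $u-M\Phi$, where $\Phi\geq0$ is smooth, vanishes in $Q_r$ and equals $1$ outside $Q_{2r}$.
\end{proof}

Part (b) is a version of the usual almost positivity lemma; compare \cite{CSS08,CRS17}.

\section{Transversal boundaries}\label{S3}

In this section $\tau$ is Lipschitz, $\tau(0)=0$, and
\[
\Omega=\{d>0\},\qquad d=\pm(t-\tau(z)).
\]
We put $\iota=1$ for the upper sign and $\iota=0$ for the lower one. We assume that either $\mu=1$, or $\partial_n\tau$ has one sign and is bounded away from zero. Let $P_\varrho=\{|d|<\varrho,\ |z|<\varrho\}$, and let $r$ be small compared with $\varrho$. We consider admissible solutions of
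\begin{equation}\label{lin}
\cL^r_\mu u=\phi\quad\text{in }\Omega\cap P_\varrho .
\end{equation}
Constants may depend on $r$, $\varrho$ and the above bounds on $\tau$.

\begin{lemma}\label{barriers}
The following estimates hold in $\Omega\cap P_{\varrho/2}$.
\begin{itemize}
\item[(a)] $|u|\le C(\|u\|_\infty+\|\phi\|_\infty)\,d^\iota$.
\item[(b)] If $u\ge0$ and $\phi\ge1$, then $u\ge c\,d^\iota$.
\item[(c)] $|\partial_tu|\le C(\|u\|_\infty+\|\phi\|_{C^1})\,d^{-\alpha(1-\iota)}$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $x_1\in\Omega\cap P_{\varrho/2}$.

(a) Only $\iota=1$ needs a proof, and we may decrease $r$. The function $\Phi=d_++|z-z_1|$ satisfies $\cL^r_\mu\Phi\ge1-Cr^{1-\alpha}\geq\frac12$. Compare $\pm u$ with a multiple of $\Phi$.

(b) For $A$ large and $a>0$ small, take
\[
\Phi=d-A|x-x_1|^2\quad(\iota=1),\qquad \Phi=(a+d^{1-\alpha})\mathbf 1_\Omega-A|x-x_1|^2\quad(\iota=0).
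\]
In the second case $\cL_\mu^r\Phi\le(Ca-(1-\alpha)+o(1))\,d^{-\alpha}$ as $d\to0$. So $\cL_\mu^r\Phi\le C$ in both cases, and $u\ge c\Phi$ by Lemma \ref{comparison}.

(c) Normalize the norms, and let $d=d(x_1)$. Take $r'=cd$ if $\iota=0$, and $r'=(cd)^{1/\alpha}$ if $\iota=1$. In both cases the cylinder of Lemma \ref{interior}, with centre $x_1$ and radius $r'$, lies in $\Omega$. By (a), the function
\[
\cL^{r'}_\mu u=\phi+\sum_{r'<R\le r}R^{-\alpha}\psi_R\star u
\]
satisfies the hypotheses of that lemma with $m=1$ and $M=Cd^\iota$.
\end{proof}

For a function $h$ we write $h^\sharp(\vs,z)=h(\vs+\tau(z),z)$, and we let $U=u^\sharp$. With $q=\infty$ if $\iota=1$ and $q=1$ if $\iota=0$, set
\[
[u]_{\gamma,\varrho}=\sup_{0<\pm\vs<\varrho}\|U(\vs)\|_{C^\gamma(B_\varrho)}+\|\partial_\vs U\|_{L^q(\{0<\pm\vs<\varrho\};\,C^\gamma(B_\varrho))}.
\]
Lemma \ref{barriers} bounds $[u]_{0,\varrho/2}$. Fix an irrational number $0<\delta_0<\frac12\min\{\alpha,1-\alpha\}$.

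\begin{lemma}\label{gain}
Let $\gamma\in\{0,\delta_0,2\delta_0,\dots\}$ and $\tau,\phi\in C^{1+\gamma}$. Then
\[
[u]_{\gamma+\delta_0,\varrho/4}\le C\big([u]_{\gamma,\varrho}+\|\phi\|_{C^{1+\gamma}}\big),
\]
where $C$ depends polynomially on $\|\tau\|_{C^{1+\gamma}}$.
\end{lemma}

\begin{proof}
Let $\psi$ be a bump at scale $R\le r$. We claim that
\begin{equation}\label{layer}
\|(\psi\star h)^\sharp(\vs)\|_{C^\gamma(B_{3\varrho/4})}\le\frac CR\int_{|\vs'-\vs|<CR}\|h^\sharp(\vs')\|_{C^\gamma(B_\varrho)}\,d\vs' ,
\end{equation}
also when $h^\sharp$ has an atom in $\vs$. By our assumption on $\mu$ and $\tau$, the function $\tau(z)-\mu\xi$ is the last component of a bi-Lipschitz $C^{1+\gamma}$ change of the variables $(\xi,z)$. Let $\Psi$ be its inverse. At the point with coordinates $X$, we have
\[
(\psi\star h)^\sharp(\vs)=\int_{|Y|<CR}\psi\big(\Psi(X+Y)-\Psi(X)\big)\,h^\sharp\big(\vs-Y_n,\Psi_z(X+Y)\big)\,|\det D\Psi(X+Y)|\,dY .
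\]
The map $X\mapsto R^{-1}(\Psi(X+Y)-\Psi(X))$ is bounded in $C^\gamma$, and \eqref{layer} follows. We also have
\begin{equation}\label{chain}
\nabla_z(\psi\star h)^\sharp=-(\nabla_\zeta\psi\star h)^\sharp+\nabla\tau\,(\psi\star\partial_th)^\sharp .
\end{equation}

Now fix $\vs$, and take $h(t,z)=u(t,z)-U(\vs,z)$. On the level $\vs$, equation \eqref{lin} reads
\begin{equation}\label{heat}
\partial_\vs U+\Lambda U=\phi^\sharp+\sum_{R\le r}R^{-\alpha}(\psi_R\star h)^\sharp .
\end{equation}
Here $\Lambda$ has range $r$ and differs from $(-\Delta_z)^s$ by a convolution with an integrable kernel.

Let $m$ be the measure $\|\partial_\vs U\|_{C^\gamma}d\vs$, including the jump at $\vs=0$ when $\iota=0$, and let $m_R=m(\vs-CR,\vs+CR)$. By \eqref{layer} and \eqref{chain}, the function $(\psi_R\star h)^\sharp(\vs)$ is bounded by $Cm_R$ in $C^\gamma$ and by $Cm_R/R$ in $C^{1+\gamma}$. By interpolation, the $C^{\gamma+2\delta_0}$ norm of the sum in \eqref{heat} is at most
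\[
C\sum_{R\le r}R^{-\alpha-2\delta_0}m_R\le C\int|\vs-\vs'|^{-\alpha-2\delta_0}\,dm(\vs').
\]
This function of $\vs$ lies in $L^q$, since $\alpha+2\delta_0<1$.

Multiply $U$ by a smooth cut-off in $(\vs,z)$. The product solves a fractional heat equation with zero initial datum; for $\iota=1$ this uses $U(0)=0$. As $\alpha<1$, the commutator with the cut-off is bounded on every H\"older space. The heat semigroup gains $a$ derivatives at the cost $\vs^{-a/\alpha}$, so Duhamel's formula gains any $a<\alpha$ derivatives in $z$, in the $L^q$ norm in $\vs$.

A first application gives $U\in L^qC^{\gamma+2\delta_0}$ locally. A second one, with a smaller cut-off, gives $U\in L^qC^{\gamma+2\delta_0+a}$. Then $\partial_\vs U\in L^qC^{\gamma+\delta_0}$ by \eqref{heat}.
\end{proof}

\begin{lemma}\label{conormal}
If $\tau$ and $\phi$ are smooth, then $|(\vs\partial_\vs)^jD_z^mU|\le C|\vs|^\iota$ in $P_{\varrho/2}$ for all $j,m$. Each constant depends polynomially on $\|u\|_\infty$ and on finitely many norms of $\tau$ and $\phi$.
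\end{lemma}

\begin{proof}
The case $j=0$ follows from the last two lemmas and a covering. By interpolation on the boxes $\{d/2<|\vs|<2d\}$, it suffices to treat $m=0$.

Suppose that, on these intervals, $U(\cdot,z)$ has size $d^\iota$ in the $C^a$ norm scaled to length $d$. By Lemma \ref{barriers} this holds for $a\le1$. We start from some $a\in(\alpha,1)$ for which no $a+j(1-\alpha)$ is an integer. Then $u$ obeys the same bound, in all variables, on balls of radius $cd$. So the jumps of length $R\le cd$ contribute to \eqref{lin} a function of size $d^{\iota-\alpha}$ in the scaled $C^{a-\alpha}$ norm.

For $R>cd$, the function $(\psi_R\star u)^\sharp$ is smooth at scale $R$, with size $R^\iota$. Indeed, \eqref{layer} bounds its $z$-derivatives. If $\mu=1$, a $\vs$-derivative falls on the bump. Otherwise it is obtained by solving the last component of \eqref{chain} for $(\psi\star\partial_tu)^\sharp$, and this can be iterated.

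Hence $\partial_\vs U$ has size $d^{\iota-1}$ in the scaled $C^{a-\alpha}$ norm. This improves $a$ to $a+1-\alpha$, and we iterate.
\end{proof}

\begin{proposition}\label{transversal}
Suppose that $\{w>0\}=\{d>0\}$ and $\pm\partial_tw\ge cd^\iota$ in $\Omega$, near $0$. Then, near $0$, the free boundary is $C^\infty$ and consists of transversal regular points.
\end{proposition}

\begin{proof}
The functions $\partial_iw$ solve \eqref{lin} with the smooth right-hand sides $\partial_iF_r$. Suppose that $\tau\in C^{1+\gamma}$ and $[\nabla w]_{\gamma,\varrho}<\infty$, which is true for $\gamma=0$.

By Lemma \ref{gain}, the functions $|\vs|^{-\iota}(\nabla w)^\sharp(\vs)$ are bounded in $C^{\gamma+\delta_0}$. Let $(A_t,A_z)$ be a limit along a sequence $\vs\to0$. Then $|A_t|\ge c$. Since $|\vs|^{-\iota}w^\sharp(\vs)\to0$ uniformly, its $z$-gradient tends to zero in distributions. Therefore
\begin{equation}\label{quotient}
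\nabla\tau=-A_z/A_t\in C^{\gamma+\delta_0}.
\end{equation}
Iterating at every boundary point near $0$, we get $\tau\in C^\infty$.

If $\iota=0$, then $\nabla w|_\Omega$ is continuous up to $\Gamma$, which gives (I). If $\iota=1$, then $\nabla w$ is Lipschitz. So $F\in C^1$, and $w=\int_\tau^tF$ gives (II).
\end{proof}

\section{A boundary Harnack inequality}\label{S4}

In Sections \ref{S4}--\ref{S7} we assume $\alpha>\frac12$, that is, $p>2$.

Let $R_0\le1$, and let $\Omega=\{x_n>g(x')\}$ in $Q_{R_0}$, with $g(0)=0$. We say that a function $\ell(x')\ge0$ is an \emph{$\eta$-gauge} if
\begin{equation}\label{gauge}
|\nabla g|+|\nabla\ell|\le\eta,\qquad|\partial_tg|+|\partial_t\ell|\le\eta\,\ell^{1-\alpha}\qquad\text{in }Q_{R_0}.
\end{equation}
We fix one, and set $y=x_n-g$ and $\omega=y+\ell$. Since $|\partial_t\ell^\alpha|\le\eta$, we have $\ell\le C(\ell(0)+\eta R)$ in $Q_R$. We extend $g$ and $\ell$ with the same Lipschitz constants.

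\begin{lemma}\label{power}
Let $s-1<\sigma<s$ and $s-1<\sigma_0\le0$, and let $\eta$ be small.
\begin{itemize}
\item[(a)] Let $u$ be admissible, with $|u|\le M$, and let $\ell(0)\le R\le R_0/C$. If $|\cL^Ru|\le M(\omega/R)^\sigma y^{-\alpha}$ in $\Omega\cap Q_{R}$, then $|u|\le CM(\omega/R)^\sigma$ in $\Omega\cap Q_{R/2}$.
\item[(b)] Let $u$ be integrable, and admissible away from $\{\omega=0\}$. If $|u|\le C\omega^{\sigma_0}$ and $|\cL u|\le C\omega^\sigma y^{-\alpha}$ in $\Omega$ near $0$, then $|u|\le C\omega^\sigma$ in $\Omega$ near $0$.
\end{itemize}
\end{lemma}

\begin{proof}
On the half-line, $(-\partial^2)^s\omega_+^\sigma=c_\sigma\omega^{\sigma-\alpha}$. The integral converges absolutely, and
\[
c_\sigma=\pi^{-1}\Gamma(1+\sigma)\Gamma(\alpha-\sigma)\sin\pi(s-\sigma)>0 .
\]
In the variables $(x',\omega)$ the kernel of $L$ is $(1+O(\eta))K$. Also $|\partial_t\omega^\sigma|\le C\eta\omega^{\sigma-\alpha}$ in $\Omega$. Hence $\cL\omega_+^\sigma\ge c\omega^{\sigma-\alpha}$ in $\Omega$. Deleting the values on the strip $\{-\ell<y<0\}$ increases the left-hand side, by at least $c\omega^\sigma y^{-\alpha}$ where $y\le\ell/4$. Thus
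\[
\cL(\omega^\sigma\mathbf 1_\Omega)\ge c\,\omega^\sigma y^{-\alpha}\quad\text{in }\Omega\cap Q_{R_0}.
\]

For (a), compare a cut-off $\chi u$ with a multiple of this barrier. The cut-off creates an error $O(MR^{-\alpha})$, which is allowed.

For (b), the error is $O(\omega^{\sigma_0})$. Add to the barrier an arbitrarily small multiple of $\omega^{\sigma_1}\mathbf 1_\Omega$, with $s-1<\sigma_1<\sigma_0$, so that Lemma \ref{comparison} applies. We get $|u|\le C\omega^{\min\{\sigma,\sigma_0+\alpha\}}$, and we repeat the argument once.
\end{proof}

Fix $\gamma\in(0,\alpha)$. For an admissible $u$, let $A(u)$ be the least $A\ge R_0^{-2}\|u\|_{L^\infty(\R^n)}$ such that, for every $R\in[\ell(0),R_0]$, there is a constant $c_R$ with
\begin{equation}\label{rhs}
|\cL u-c_R|\le AR^\gamma\omega^sy^{-\alpha}\quad\text{in }\Omega\cap Q_R .
\end{equation}
We consider functions with the growth
\begin{equation}\label{growth}
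\|u\|_{Q_R}\le MR^{s+\gamma}\quad\text{for all }R\ge r .
\end{equation}
When $\gamma\geq s$ this does not control the tails of $u$ by itself. The next lemma shows that the equation does.

\begin{lemma}\label{tails}
Suppose that \eqref{growth} holds for some $r>0$ with $r\ge\ell(0)$, and that $A(u)\le M$. Let $r\le R\le R_0$, and let $\psi$ be a bump at scale $R$. Then, in $Q_R$,
\[
|c_R+K_R*u|+|\partial_t(\psi*u)|+R^\alpha|\partial_t(K_R*u)|+R|\nabla(K_R*u)|\le CMR^{\gamma-s}.
\]
\end{lemma}

Note that $\cL^Ru=(\cL u-c_R)+(c_R+K_R*u)$, so the lemma bounds $\cL^Ru$.

\begin{proof}
The scales above $R_0/C$ are handled by $\|u\|_\infty\le MR_0^2$. Let $M'$ be the supremum of $R^{s-\gamma}\|c_R+K_R*u\|_{Q_R}$ over $r\le R\le R_0$. It is finite, and
\[
|\cL^Ru|\le C(M+M')R^{s+\gamma}y^{-\alpha}\quad\text{in }\Omega\cap Q_{4R}.
\]
Test this with $\psi(x-\cdot)\chi_h$, where $\chi_h$ is as in \eqref{cutoff}. The jump part of the operator maps the test function to $O(R^{-n}|y|^{-\alpha})$. Also $\int|\psi\,\partial_t\chi_h|\le CR^{-\alpha}$, because $|\partial_tg|\le CR^{1-\alpha}$. Letting $h\to0$ gives
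\begin{equation}\label{dt}
|\partial_t(\psi*u)|\le C(M+M')R^{\gamma-s}\quad\text{in }Q_R .
\end{equation}

Now fix a large $N$. For the terms of $K_R*u$ with scale below $NR$ use \eqref{growth}. For the others use \eqref{dt} and the trivial bound on $\nabla_z(\psi*u)$. This gives
\[
\osc_{Q_R}K_R*u\le\big(C_NM+CN^{\gamma-s-\alpha}M'\big)R^{\gamma-s}.
\]
Applying \eqref{test} in a cylinder well inside $\Omega\cap Q_R$, we obtain $M'\le C_NM+CN^{\gamma-s-\alpha}M'$. So $M'\le CM$, and the remaining bounds follow by summation.
\end{proof}

\begin{lemma}\label{blowup}
For every $\delta>0$ there is $\eta>0$ with the following property. If \eqref{growth} holds with $\ell(0)/\eta\le r\le\eta R_0$, and $A(u)\le\eta M$, then
\[
\|u-c(x_n)_+^s\|_{Q_r}\le\delta Mr^{s+\gamma}\quad\text{for some }c\in\R .
\]
\end{lemma}

\begin{proof}
Suppose this fails along a sequence $\eta\to0$, and consider $u(D_r\cdot)/(Mr^{s+\gamma})$. The rescaled $g$ and $\ell$ tend to zero locally uniformly, and $\mu=r^{1-\alpha}\to0$. Fix $\sigma\in(0,s)$ with $3\sigma>s+\gamma$.

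By Lemmas \ref{tails}, \ref{power}(a) and \ref{interior}, a subsequence converges locally uniformly. The limit, still called $u$, vanishes in $\{x_n\le0\}$. For every $R\ge1$ it satisfies, in $Q_R\cap\{x_n>0\}$,
\[
|u|\le CR^{s+\gamma-\sigma}x_n^\sigma,\qquad |\cL_0^Ru|\le CR^{\gamma-s},\qquad|\nabla\cL_0^Ru|\le CR^{\gamma-s-\alpha}.
\]
The barrier and the interior estimate also hold for $\mu=0$. Together they bound the H\"older seminorm of $u$ of order $\sigma$ in $Q_R$, for the distance $|t|^{1/\alpha}+|z|$, by $CR^{s+\gamma-\sigma}$.

Let $h$ be a vector with $h_n=0$. The increment $\Delta_hu$ grows with exponent $s+\gamma-\sigma<\alpha$. Letting $R\to\infty$, we see that $\cL_0\Delta_hu=0$ in the half-space. We apply the H\"older estimate twice more. The seminorm of $\Delta_h^2u$ in $Q_R$ is then $O(R^{s+\gamma-3\sigma})$, so $\Delta^2_hu=0$. Since $u(x+jh)=O(j^{(s+\gamma-\sigma)/\alpha})=o(j)$, also $\Delta_hu=0$.

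Thus $u=u(x_n)$, and $Lu=0$ in $\{x_n>0\}$ up to constants, in the sense of \cite[Section 3]{AR20}. By the Liouville theorem \cite[Theorem 3.10]{AR20}, such a function is a polynomial times $(x_n)_+^s$. The polynomial is constant, since $\gamma<1$. This is a contradiction.
\end{proof}

\begin{proposition}\label{BH}
Given $C_0\ge4$ and a small $\eps>0$, there is $\eta>0$ such that the following holds. Let $v$ be admissible and nonnegative in $Q_{R_0}$, and set $v_r=\|v\|_{Q_r}$. Suppose that, for some $r_2\le\eta R_0$,
\[
v_R\le C_0(R/r_2)^{s+\gamma}v_{r_2}\quad\text{for all }R\ge r_2,\qquad 0<A(v)\,r_2^{s+\gamma}\le\eta\,v_{r_2}.
\]
Let $\ell(0)/\eta\le r\le r_2$, with $r>0$. Then
\begin{equation}\label{shape}
\Big\|\frac v{v_r}-\Big(\frac{x_n}r\Big)_+^s\Big\|_{Q_r}\le\eps,\qquad
\frac14\Big(\frac Rr\Big)^{s-\eps}\le\frac{v_R}{v_r}\le4\Big(\frac Rr\Big)^{s+\eps}\quad(r\le R\le r_2).
\end{equation}
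Moreover, if $u$ is admissible and $q_r=u(re_n)/v(re_n)$, then
\[
\|u-q_rv\|_{Q_R}\le CA(u)R^{s+\gamma}\quad\text{for all }R\ge r,\qquad A(u-q_rv)\le CA(u).
\]
The constant $C$ depends only on $n,s,\gamma,C_0,\eta$ and $r_2$.
\end{proposition}

\begin{proof}
Let $M(r)=\max\{A(v)/\eta,\ \sup_{R\ge r}R^{-s-\gamma}v_R\}$. Suppose that $M(r)\le C_0r^{-s-\gamma}v_r$, as is the case for $r=r_2$. Lemma \ref{blowup} shows that $v/v_r$ is as close as we like to $(x_n/r)_+^s$ in $Q_r$. In particular $v_{r/2}/v_r$ is close to $2^{-s}$, and so the same bound on $M$ holds at $r/2$. This proves \eqref{shape} by induction.

Let $\Theta$ be the larger of $A(u)(\eta^{-1}+r_2^{-s-\gamma})$ and
\[
\sup_{r\le R\le r_2}R^{-s-\gamma}\|u-q_Rv\|_{Q_R}.
\]
Then $|q_R-q_{R/2}|\le C\Theta R^{s+\gamma}/v_R$ for $2r\le R\le r_2$. By \eqref{shape} these terms decay geometrically. Hence, for every $r'\in[r,r_2]$, the function $u-q_{r'}v$ satisfies the hypotheses of Lemma \ref{blowup} at scale $r'$ with $M=C\Theta$, where $C$ does not depend on $\eta$.

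This function vanishes at $r'e_n$. So the lemma gives $\|u-q_{r'}v\|_{Q_{r'}}\le C\delta\Theta\,r'^{\,s+\gamma}$. If $C\delta<1$, it follows that $\Theta=A(u)(\eta^{-1}+r_2^{-s-\gamma})$.
\end{proof}

\section{First estimates near characteristic points}\label{S5}

We return to the obstacle problem, with $0\in\Gamma$ and $v=\partial_nw$. Consider the following conditions:
\begin{equation}\label{H}
\begin{gathered}
\Omega=\{x_n>g(x')\},\qquad v\ge0,\qquad|\nabla g|\le\eta\qquad\text{in }Q_{R_0},\\
\|\partial_tg\|_{Q_R}\le\eta R^{1-\alpha},\qquad v_R\le C_0(R/r)^{3s/2}v_r\qquad\text{for }r_1\le r\le R\le R_0 .
\end{gathered}
\end{equation}
From now on we write
\[
\beta=-\partial_tg,\qquad\ell=|\beta|^p .
\]

\begin{proposition}\label{first}
Given $C_0$ and a small $\eps>0$, there is $\eta>0$ such that the following holds. Assume \eqref{H}, with $r_1$ small depending also on $R_0$, $1/v_{R_0}$, $\|\nabla w\|_\infty$ and $\|f\|_{C^2}$.

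Then $g\in C^1(Q_{r_1})$, and the points of $\Gamma\cap Q_{r_1}$ with $\beta\ne0$ satisfy the hypotheses of Proposition \ref{transversal}. For $x_0\in\Gamma\cap Q_{r_1}$, $\ell(x_0')\le r\le r_1$ and $i<n$, we have
\begin{equation}\label{ratio}
|\partial_iw+\partial_ig(x_0')\,v|\le Cr^{\alpha-\eps}v\quad\text{in }Q_r(x_0).
\end{equation}
Moreover, \eqref{shape} holds around $x_0$ for $r\ge C\ell(x_0')$.
\end{proposition}

\begin{proof}
Let $r_*\in[0,r_1]$ be the least number such that $\|\partial_tg\|_{Q_R(x_0)}\le4\eta R^{1-\alpha}$ for $r_*<R\le R_0/4$. Then
\[
\eta\big(r_*+|t-t_0|^{1/\alpha}+|x''-x_0''|\big)
\]
is a $C\eta^\alpha$-gauge around $x_0$. Proposition \ref{BH} applies with $\gamma=\alpha-\eps/2$, with $\eps/2$ in place of $\eps$, and with some $r_2$ independent of $r_1$.

By that proposition and Lemma \ref{tails}, for small $r\ge r_*$ the function $u=\partial_iw-q_rv$ satisfies
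\[
|u|\le Cr^{s+\gamma},\qquad|\cL^ru|\le Cr^{\gamma-s}\qquad\text{in }\Omega\cap Q_{Cr}(x_0).
\]
By \eqref{shape} and the sign of $v$, we also have there
\begin{equation}\label{positive}
\cL^rv=\partial_nf+K_r*v\ge c\,v_rr^{-\alpha}\ge c\,r^{-s+\eps/2}.
\end{equation}
Lemma \ref{comparison}(b), applied to $\pm u-Cr^{\alpha-\eps}v$, gives $|u|\le Cr^{\alpha-\eps}v$ in $Q_r(x_0)$. Therefore $|\partial_ig+q_r|\le Cr^{\alpha-\eps}$ there. The constants do not depend on $r_1$.

If $r_*=0$, then $g$ is differentiable at $x_0'$, its gradient is continuous there, and $\beta(x_0')=0$.

If $r_*>0$, then $\|\partial_tg\|_{Q_{r_*}(x_0)}=4\eta r_*^{1-\alpha}$. Since $\alpha-\eps>1-\alpha$ and $r_*\le r_1$, this is much larger than $Cr_*^{\alpha-\eps}$. So $\partial_tg$ and $\partial_tw/v$ have constant signs and size $r_*^{1-\alpha}$ in $Q_{r_*}(x_0)$. By \eqref{positive} and Lemma \ref{barriers}(b), Proposition \ref{transversal} applies. Finally, $\ell(x_0')$ is comparable to $r_*$, which gives \eqref{ratio}.
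\end{proof}

We say that $0$ is a \emph{flat point} if, for some $C_0$ and every $\eta>0$, there is $R_0$ such that \eqref{H} holds for all $r_1>0$. By \eqref{ratio} and \eqref{shape}, every point with $\beta=0$ in Proposition \ref{first} is flat, after a rotation of the variable $z$.

Until the end of Section \ref{S7}, the origin is a flat point. We write $X\lap Y$ if, for every $\eps>0$, we have $X\le C_\eps\varrho^{-\eps}Y$ in a neighbourhood of the origin that may depend on $\eps$. Here $\varrho$ is the length scale in the estimate. For example, Proposition \ref{first} gives, for $r\ge\ell(x_0')$ and in $Q_r(x_0)$,
\begin{equation}\label{base}
|\nabla g-\nabla g(x_0')|\lap r^\alpha,\qquad v\lap r^s\lap\|v\|_{Q_r(x_0)},\qquad|\partial_iw+\partial_ig(x_0')v|\lap r^{s+\alpha}.
\end{equation}

We next show that the estimates of Section \ref{S3} are uniform at the scale of the layer. A conormal derivative is one of those in Lemma \ref{conormal}, including that of order zero.

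\begin{proposition}\label{scale}
Let $x_0\in\Gamma$ be close to $0$, with $\ell=\ell(x_0')>0$. Let $\tilde w=\ell^{-1-s}w(x_0+D_\ell\,\cdot)$, with free boundary $\{x_n=\tilde g\}$. On every fixed bounded set, the following hold.
\begin{itemize}
\item[(a)] $|\partial_t\tilde g|=1+o(1)$, and all derivatives of $\tilde g$ are $\lap1$.
\item[(b)] The conormal derivatives of $\nabla\tilde w$ are $\lap d^\iota$, and those of $\tilde w$ are $\lap d^{1+\iota}$.
\item[(c)] $\partial_n\tilde w\gap d^\iota$.
\end{itemize}
\end{proposition}

\begin{proof}
The rescaled operator is $\cL_\mu$, with $\mu=|\beta(x_0')|$. Only the jumps longer than $1/\mu$ smooth in $t$ at unit scale. We therefore work in the slabs $S_N=\{|t|<N,\ |z|<N/\mu\}$, with $N$ arbitrary but fixed.

\emph{Step 1.} Let $\bar\beta(x')=\ell^{-\alpha}(g(x')-g(x'+\ell^\alpha e_1))$. Wherever $|\beta|\le2\mu$, \eqref{base} gives $|\beta-\bar\beta|\lap\ell^\alpha$ and $|\nabla\bar\beta|\lap1$. Recall that $\ell^\alpha=\mu^{p-1}$ and $p>2$. By continuity along segments, it follows that $\beta=(1+o(1))\beta(x_0')$ for $|x'-x_0'|\le CN\ell^\alpha$. That is, $|\partial_t\tilde g|=1+o(1)$ in $S_N$.

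So Section \ref{S3} applies uniformly at the boundary points of $S_N$. There \eqref{positive}, Lemma \ref{barriers}(b) and \eqref{ratio} give (c), and also $|\partial_t\tilde w|\gap d^\iota$.

\emph{Step 2.} Let $u$ be one of the derivatives $\partial_i\tilde w$, and let $x_1$ be a boundary point of $S_N$. Before rescaling, $u$ is a combination of the two functions in \eqref{base}, centred at the corresponding point. We apply Lemma \ref{tails} to both, and rescale. Since $\ell^{2\alpha-1}\le1$, we get, for $1\le R\le c/\ell$ and for bumps $\psi$ at scale $R$,
\begin{equation}\label{start}
|u|\lap R^{3s},\qquad|\cL^R_\mu u|\lap R^s,\qquad|\nabla(\psi\star u)|\lap R^s\qquad\text{in }Q_R(x_1),
\end{equation}
the second one where $\tilde w>0$. For larger $R$ the last bound is trivial, because $\ell^{3s-1}\le\ell^{-s}$. Let $y=x_n-\tilde g$. Lemma \ref{interior} now gives $|\nabla u|\lap y^s$ for $y\ge1$.

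\emph{Step 3.} We claim that, for $\gamma=0,\delta_0,2\delta_0,\dots$ and all $N$ and $\varrho$, we have in $S_N$
\begin{equation}\label{induct}
\|\nabla\tilde g\|_{C^\gamma}\lap1,\qquad[u]_{\gamma,\varrho}\lap1,\qquad\|\nabla u\|_{C^\gamma(B_1(x))}\lap y^s\quad\text{if }y\ge C_\gamma .
\end{equation}
The second bound is meant around every boundary point. For $\gamma=0$ this follows from Step 2 and Lemma \ref{barriers}.

Assume \eqref{induct}, and let $\psi$ be a bump at scale $R\ge1$. We first show that
\begin{equation}\label{far}
\|\nabla(\psi\star u)\|_{C^\gamma(B_1(x))}\lap(R+|y|)^s .
\end{equation}
If $R\ge1/\mu$, further derivatives fall on $\psi$ at no cost, and \eqref{start} suffices. If $R\le1/\mu$, only points of a larger slab are involved. Take a cut-off $\chi(d)$ equal to $1$ where $y\le C_\gamma+C$. The gradient of $(1-\chi)u$ is controlled by \eqref{induct}. For the other part,
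\[
\psi\star(\chi u)(t,z)=\int\psi(\xi,\zeta-z)\,(\chi U)\big(t+\mu\xi-\tau(\zeta),\zeta\big)\,d\xi\,d\zeta .
\]
The substitution $\zeta_n=\tilde g(t+\mu\xi-\vs,\zeta'')$ shows that this has $C^\gamma$ norm $\lap1$. The same holds for its gradient, since $\nabla_z$ falls on $\psi$ and $\partial_t$ falls on $\chi U$. This proves \eqref{far}.

We have $\cL^1_\mu u=\phi:=\partial_i\tilde f+K_1\star u$, where the derivatives of $\partial_i\tilde f$ are $O(\ell^{5s-1})$. Summing \eqref{far} gives $\|\nabla\phi\|_{C^\gamma(B_1(x))}\lap(1+|y|)^s$. Also $|\phi|\lap1$ near the boundary, by \eqref{start}.

Lemma \ref{gain} and \eqref{quotient} now give the first two bounds of \eqref{induct} for $\gamma+\delta_0$. Lemma \ref{interior}(b), applied to $\nabla u$, gives the third. The constants depend polynomially on the data, so the relation $\lap$ is preserved. This proves the claim, and Lemma \ref{conormal} finishes the proof.
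\end{proof}

We will often use interpolation in the following form. Suppose that $|h|\lap\varrho^a$ in a box, and that all derivatives of $h$, scaled to the box, are $\lap\varrho^{-N}$ with $N$ independent of their order. Then all scaled derivatives are $\lap\varrho^a$.

Applied to $\nabla g-\nabla g(x_0')$ in $Q_\ell(x_0')$, this gives
\begin{equation}\label{betalip}
|\nabla\beta|=|\partial_t\nabla g|\lap1\ \text{ where }\beta\neq0,\qquad\osc_{Q_r(x_0')}\nabla g\lap r^\alpha\ \text{ for all }r .
\end{equation}
In particular $|\nabla\ell|\lap|\beta|^{p-1}$, which is $o(|\beta|)$. So, for every $\eta$, a large multiple of $\ell$ is an $\eta$-gauge near the origin. By \eqref{shape}, Proposition \ref{BH} applies to $v$ with this gauge and any $\gamma\in(0,\alpha)$, at all boundary points close to $0$.

\section{Tangential derivatives}\label{S6}

Take $\chi_0\in C_c^\infty(Q_1)$ on $\R^{n-1}$, with integral one and with vanishing moments of orders one, two and three. We flatten $\Gamma$ by
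\[
x_n=G(x',y)=y+\int g(x'+D_y\zeta')\chi_0(\zeta')\,d\zeta'\quad(y>0),
\]
and set $G=y+g$ for $y\le0$. By \eqref{betalip},
\begin{equation}\label{Gbounds}
|\partial_yG-1|\lap y^{2\alpha-1},\qquad|\nabla_{x'}G-\nabla g|\lap y^\alpha .
\end{equation}
So $y$ is comparable to $x_n-g$. We put $\omega=y+\ell$, which is now the length scale in $\lap$, and we call $\{0<y<\ell\}$ the layer. We cut $w$ off outside the neighbourhood where our estimates hold.

Fix a unit vector $e\in\R^{n-1}$, and let $T$ be the derivative in the direction $e$ at fixed $y$. The symbols $\partial_t,\partial_n,\nabla$ still refer to the variable $x$. Define
\[
\rho_k=T^kG,\qquad Z_k=T^kw-\rho_kv,\qquad\gamma_k=1-\frac kp,\qquad
\Xi=\begin{cases}(\omega/y)^\alpha&\text{if }\beta<0,\\1&\text{if }\beta\ge0.\end{cases}
\]
Thus $T=\partial_e+\rho_1\partial_n$, $Z_1=\partial_ew$ and $\gamma_1=\alpha$.

\begin{proposition}\label{tangential}
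For $1\le k<p$, the derivative $\partial_e^kg$ exists and is continuous near $0$, and
\begin{gather}
\osc_{Q_r(x')}\partial_e^kg\lap r^{\gamma_k}\quad(r\ge\ell(x')),\qquad|T^kw|\lap\omega^{s+\gamma_k},\label{Ak}\\
|\nabla\rho_k|\lap\omega^{\gamma_k-1},\qquad|\partial_t\rho_k|+\omega|\partial_t\partial_n\rho_k|\lap\omega^{\gamma_k-\alpha},\label{Bk}\\
|\partial_tT^kw|\lap\omega^{s+\gamma_k}y^{-\alpha},\qquad|\partial_nT^kw|\lap\omega^{s+\gamma_k-1}\Xi .\label{Ck}
\end{gather}
For every $\theta<p$, the function $g$ is $C^\theta$ near $0$. Finally, let $k=\lfloor p\rfloor+1$, and let $e=e_1$ if $p\in\N$. Then
\begin{equation}\label{top}
|Z_k|\lap\omega^{s+\gamma_k},\qquad|\partial_e^kg|\lap\ell^{\gamma_k}\quad\text{where }\ell>0 .
\end{equation}
\end{proposition}

\begin{proof}
We argue by induction on $k$. The bounds on $T^kw$ hold for $k=0$ by \eqref{base}. For $1\le k<p$ we prove in addition that, for $x_0\in\Gamma$ and $r\ge\ell(x_0')$, the function $u=Z_k+\partial_e^kg(x_0')v$ satisfies
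\begin{equation}\label{Dk}
|u|\lap r^{s+\gamma_k},\quad|\cL^ru|\lap r^{\gamma_k}\omega^{-s}\Xi\quad\text{in }\Omega\cap Q_r(x_0),\qquad|u|\lap\ell^{\gamma_k}v\quad\text{in }Q_{C\ell}(x_0).
\end{equation}
For $k=1$, this and the first bound in \eqref{Ak} follow from \eqref{ratio}, \eqref{base} and Lemma \ref{tails}.

\emph{Step 1. The first bound in \eqref{Ak} and \eqref{Dk} imply the others.} The function $\rho_k$ is the mollification of $\partial_e^kg$ at scale $y$. For $y\ge\ell$, its scaled derivatives are bounded by the oscillation of $\partial_e^kg$. In the layer, interpolation and Proposition \ref{scale} show that the scaled derivatives of $\partial_e^kg$ in $Q_\ell$ are $\lap\ell^{\gamma_k}$. Since $4\alpha>2$, the function $\rho_k$ inherits these bounds for up to two derivatives in $y$. As $|G_t|\le C\omega^{1-\alpha}$, we obtain \eqref{Bk}.

Next, $T^kw=u+(\rho_k-\partial_e^kg(x_0'))v$. Hence $|T^kw|\lap\omega^{s+\gamma_k}$, with an extra factor $(y/\ell)^\iota$ in the layer. We interpolate this bound in two regions.
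\begin{itemize}
\item For $y\ge\ell$ we use the balls $B_{cy}(x)$. There Lemma \ref{interior} gives $|D^mT^kw|\le C_my^{-k-m}$.
\item In the layer we use the boxes $Q_\ell(x')\times(y/2,2y)$. There Proposition \ref{scale} bounds the scaled derivatives of $T^kw$ by $\ell^{-k}(y/\ell)^{1+\iota}$, since $\ell^\alpha\partial_t|_y$, $\ell\nabla_{x''}|_y$ and $y\partial_y$ are conormal fields.
\end{itemize}
This gives the bound on $\partial_nT^kw$, except in the layer with $\beta<0$. It also gives $|\nabla u|\lap\omega^{s+\gamma_k}/y$ above $x_0$, and
\begin{equation}\label{apriori}
|T^{k+1}w|+|\rho_{k+1}v|\lap\omega^{s+\gamma_k-1}.
\end{equation}

So the jump part of $\cL^\omega u$ is $\lap\omega^{s+\gamma_k}y^{-\alpha}$. By \eqref{Dk}, the same is true of $\partial_tu$. In the same way, $|\nabla v|\lap\omega^s/y$ and $|\partial_tv|\lap\omega^sy^{-\alpha}$. This gives the bound on $\partial_tT^kw$. In the layer we have $G_t\partial_n=\partial_t|_y-\partial_t$, and $|G_t|$ is comparable to $\ell^{1-\alpha}$. This gives the remaining bound on $\partial_nT^kw$.

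\emph{Step 2. The equation for $Z_k$.} Let $2\le k\le\lceil p\rceil$, and assume the estimates for all smaller indices. The flow of $T$ has the form $X_h(x)=x+he+\pi_h(x)e_n$, where $\pi_h$ has small Lipschitz constant and $\partial_h^j\pi_h|_{h=0}=\rho_j$. Let $w_h=w\circ X_h$. Changing variables in $L$ and integrating by parts in $\zeta_n$, we find
\[
\cL w_h=f\circ X_h+\frac{\partial_t\pi_h}{1+\partial_n\pi_h}\,\partial_nw_h+\int\partial_nw_h(\zeta)\int_0^{\pi_h(x)-\pi_h(\zeta)}K(x-\zeta+\xi e_n)\,d\xi\,d\zeta .
\]
At a fixed $x\in\Omega$ we take $k-1$ derivatives in $h$, and then a difference quotient at $h=0$, where the inner integral vanishes. Dominated convergence applies, since \eqref{Ck} and \eqref{apriori} for the smaller indices give integrable powers of $y$.

The terms containing $\rho_k$ add up to $\cL(\rho_kv)$. Hence $\cL Z_k$ equals $T^kf-\rho_k\partial_nf$ plus a linear combination of the terms
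\begin{gather}
\partial_t\rho_{j_1}\,\partial_n\rho_{j_2}\cdots\partial_n\rho_{j_m}\,\partial_nT^{j_0}w,\label{local}\\
\int\prod_{i=1}^m\big(\rho_{j_i}(x)-\rho_{j_i}(\zeta)\big)\,\partial_n^{m-1}K(x-\zeta)\,\partial_nT^{j_0}w(\zeta)\,d\zeta .\label{nonlocal}
\end{gather}
Here $m\ge1$, $j_0+\dots+j_m=k$, all $j_i\le k-1$, and $j_1,\dots,j_m\ge1$.

\emph{Step 3. Estimate of the right-hand side.} We claim that
\begin{equation}\label{F1}
|\cL Z_k|\lap(1+\omega^{\gamma_k-s})\,\Xi .
\end{equation}
If $\gamma_k>0$, we also claim that for $r\ge\ell(x_0')$ there are constants $c_r$ with
\begin{equation}\label{F2}
|\cL Z_k-c_r|\lap r^{\gamma_k}\omega^{-s}\,\Xi\le r^{\gamma_k}\omega^sy^{-\alpha}\quad\text{in }\Omega\cap Q_r(x_0),
\end{equation}
where the loss is a power of $r$.

The function $T^kf-\rho_k\partial_nf$ is a polynomial in $\rho_1,\dots,\rho_{k-1}$ with smooth coefficients, so its oscillation is $\lap r^{\gamma_{k-1}}$. The terms \eqref{local} are $\lap\omega^{\gamma_k-s}\Xi$. In \eqref{nonlocal} we use
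\[
|\rho_j(x)-\rho_j(\zeta)|\lap|x-\zeta|\,\big(|x-\zeta|+\omega(x)\big)^{-j/p}.
\]
The region $|x-\zeta|\le c\,\omega(x)$ contributes $\lap\omega^{\gamma_k-s}\Xi$. For $R\ge c\,\omega(x)$, the mean of $|\partial_nT^{j_0}w|$ over $B_R(x)$ is $\lap R^{s-j_0/p}$. So the dyadic piece of $K$ at scale $R$ contributes $\lap R^{\gamma_k-s}$. This proves \eqref{F1}, and \eqref{F2} when $\gamma_k\le s$.

If $\gamma_k>s$, we must still bound the oscillation in $Q_r(x_0)$ of the pieces with $R\ge r$. Subtract the constant $\rho_j(x_0)$ from each $\rho_j$, and expand the product. The terms with a factor $\rho_j(x)$ are $\lap(r/R)^{\gamma_k}R^{\gamma_k-s}$. With $\Pi=\prod_i\rho_{j_i}$ and a bump $\psi$ at scale $R$, the remaining term is
\[
R^{1-m-\alpha}\,\psi*(\Pi\,\partial_nT^{j_0}w)=R^{1-m-\alpha}\big(\partial_n\psi*(\Pi\,T^{j_0}w)-\psi*(\partial_n\Pi\,T^{j_0}w)\big).
\]
Both products on the right are continuous and vanish on $\Gamma$. So we may differentiate them in $t$ and use \eqref{Ak}--\eqref{Ck}. The $t$-derivative of this term is then $\lap R^{\gamma_k-s-\alpha}$, and its $z$-gradient is $\lap R^{\gamma_k-s-1}$. Its oscillation is therefore $\lap(r/R)^\alpha R^{\gamma_k-s}$. Summing over $R$ proves \eqref{F2}.

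\emph{Step 4. The case $k<p$.} By \eqref{apriori}, $|Z_k|\lap\omega^{s-1+\gamma_{k-1}}$, and $\gamma_{k-1}>0$. Lemma \ref{power}(b) and \eqref{F1} show that $Z_k$ is bounded near $0$. So it is admissible after a cut-off.

By \eqref{F2}, Proposition \ref{BH} applies with any $\gamma<\gamma_k$. With Lemma \ref{tails}, it gives the first two bounds of \eqref{Dk} for $Z_k-q_rv$, when $r\ge C\ell(x_0')$. It also gives $|q_r-q_{2r}|\lap r^{\gamma_k}$.

If $\ell(x_0')=0$, let $q(x_0)=\lim_{r\to0}q_r$. If $\ell=\ell(x_0')>0$, let $q(x_0)=-\partial_e^kg(x_0')$, which is the limit of $Z_k/v$ at $x_0$ by Proposition \ref{scale}. In the second case,
\[
|Z_k-q_{C\ell}v|\lap\ell^{s+\gamma_k}(y/\ell)^\iota\lap\ell^{\gamma_k}v\quad\text{in }\Omega\cap Q_{C\ell}(x_0).
\]
For $\iota=1$ this uses Lemma \ref{barriers}(a), which applies because then $\Xi=1$. So in both cases $|q(x_0)-q_r|\lap r^{\gamma_k}$, and \eqref{Dk} holds for $Z_k-q(x_0)v$. Comparing these estimates at two boundary points, we see that $q$ has oscillation $\lap r^{\gamma_k}$ in $Q_r(x_0)$. In particular $q$ is continuous.

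It remains to show that $\partial_e^kg=-q$ also where $\ell=0$. Let $H=Z_{k-1}/v$, and note that $Tv=\partial_nTw-v\,\partial_n\rho_1$. For $y\ge C\ell$ we have
\begin{equation}\label{Hid}
|H+\partial_e^{k-1}g|\lap y^{\gamma_{k-1}},\qquad\Big|TH-\frac{Z_k}v\Big|=\frac{|T^{k-1}w\;Tv|}{v^2}\lap y^{\gamma_k}.
\end{equation}
Integrate $TH$ along the segment from $x_0'$ to $x_0'\pm he$, at the height $y=h^{p-\eps}$. This height is allowed by \eqref{betalip}. Since $p\gamma_{k-1}>1$, the errors are $o(h)$. Hence $\partial_e^kg(x_0')=-q(x_0)$, and the induction is complete.

\emph{Step 5. The last derivatives.} Let $k=\lceil p\rceil$, so that $\alpha-1<\gamma_k\le0$. Lemma \ref{power}(b) and \eqref{F1} give the first bound in \eqref{top} for this $k$. Then $|K_\ell*Z_k|\lap\ell^{\gamma_k-s}$ in the layer, and the second bound follows as in Step 4.

We deduce that
\[
|\partial_e^{k-1}g(x'+he)-\partial_e^{k-1}g(x')|\lap h^{p-k+1}.
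\]
Indeed, if $|\beta(x')|\ge h^{1-\eps}$ we integrate the bound on $\partial_e^kg$. Otherwise we use \eqref{Hid} at the height $Ch^{p(1-\eps)}$. Thus $g\in C^\theta$ near $0$ for each $\theta<p$. This finishes the proof if $p\notin\N$.

Let $p\in\N$ and $e=e_1$. What we have just proved gives $|\rho_p|\lap1$, with the same bound for its scaled derivatives. Step 1, with $u=Z_p$, then gives \eqref{Bk}, \eqref{Ck} and $|T^pw|\lap\omega^s$ for $k=p$. Since $T=\partial_t|_y=\partial_t+G_t\partial_n$, the bound \eqref{apriori} improves to $\omega^{s-\alpha}$. This exponent exceeds $s-1$. So Steps 2 and 3 and the first paragraph of this step apply to $k=p+1$.
\end{proof}

\section{The singular term}\label{S7}

In this section $k=\lfloor p\rfloor+1$, and $e=e_1$ if $p\in\N$. With $w$ cut off as before, we define, for large $\lambda$,
\[
I(x',\lambda)=\int_\R e^{-\lambda x_n}w(x',x_n)\,dx_n .
\]

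\begin{lemma}\label{laplace}
If $\lambda\ell(x')\le1$, then $|\partial_e^k\log I(x',\lambda)|\lap\lambda^{k/p}$, with length scale $1/\lambda$.
\end{lemma}

\begin{proof}
Let $P$ be the Taylor polynomial of $g$ at $x'$ along $e$, of degree $\lceil p\rceil-1$. Then
\[
e^{\lambda P}I=\int_0^\infty e^{-\lambda(G-P)}\,w\,\partial_yG\,dy .
\]
At $x'$ this is $\gap\lambda^{-2-s}$. Also, at $x'$, we have $|T^j(G-P)|\lap\omega^{\gamma_j}$ for $1\le j<k$.

Differentiate $j\le k$ times. Every term in which no factor receives $k$ derivatives has an integrand that is $\lap\omega^{1+s-j/p}(1+\lambda\omega)^je^{-\lambda y/2}$. After an integration by parts in $y$, the three other terms add up to $\int e^{-\lambda(G-P)}Z_k\,\partial_yG\,dy$, and \eqref{top} applies. So the $j$-th derivative is $\lap\lambda^{j/p-2-s}$. Since $\partial_e^kP=0$, the lemma follows.
\end{proof}

Let $S_\tau$ be the symmetric $\alpha$-stable process on $\R$, and let $J(\xi)=(e^{-\xi}-e^{-2\xi})_+$. Define
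\[
\Theta(a)=\int_0^\infty\E\,J(S_\tau+a\tau)\,\frac{d\tau}\tau,\qquad\tilde\beta=\frac{\beta}{(1+|\nabla g|^2)^{s}} .
\]

We recall some facts about the oscillating L\'evy process $S_\tau-a\tau$. Let $V_a$ be the renewal function of its descending ladder heights, normalized by $V_a(1)=1$ and extended by zero to $(-\infty,0)$. It is nondecreasing and subadditive, and $V_a(0+)=0$ if $a>0$. By Silverstein's theorem \cite{Sil80}, it solves $(-\partial^2)^sV_a+aV_a'=0$ in $(0,\infty)$. By Fristedt's formula \cite[Chapter VI]{Ber96}, its Laplace transform is $1/(\lambda\kappa_a(\lambda))$, where
\[
\log\frac{\kappa_a(\lambda)}{\kappa_a(1)}=\int_0^\infty\E\big[e^{-Y_\tau}-e^{-\lambda Y_\tau};\,Y_\tau>0\big]\frac{d\tau}\tau,\qquad Y_\tau=S_\tau+a\tau .
\]
In particular $V_a\to y_+^s$ locally uniformly as $a\to0$. By scaling,
\begin{equation}\label{fristedt}
\log\big(\kappa_a(2\lambda)/\kappa_a(\lambda)\big)=\Theta(a\lambda^{1/p}).
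\end{equation}

\begin{lemma}\label{oneD}
There is $\delta>0$ such that, for $x'$ near $0$, $\lambda$ large and $\lambda\ell(x')$ small,
\[
g(x')=\frac1\lambda\log\frac{I(x',\lambda)}{4I(x',2\lambda)}-\frac1\lambda\Theta\big(\lambda^{1/p}\tilde\beta(x')\big)+O(\lambda^{-1-\delta}).
\]
Moreover, the origin is a characteristic regular point.
\end{lemma}

\begin{proof}
Here we use $y=x_n-g$, and we set $\hat v(x',y)=v(x',g(x')+y)$. In any direction, $\partial_e\hat v=Tv+(\partial_eg-\rho_1)\partial_nv$. By \eqref{Gbounds}, \eqref{Bk} and \eqref{Ck},
\begin{equation}\label{vtan}
|\nabla_{x'}\hat v|\lap\omega^{s+2\alpha-1}y^{-\alpha}.
\end{equation}

Fix $x_0'$. Let $\bar v$ be equal to $\hat v(x_0',y)$ at height $y$ above the tangent plane of $\Gamma$ at $x_0$. We compare $\cL\bar v$ with $\cL v=\partial_nf$ on the vertical line through $x_0$. There are three errors.
\begin{itemize}
\item The drift terms differ by $\partial_t\hat v$.
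\item Replacing $\hat v(\zeta',\cdot)$ by $\hat v(x_0',\cdot)$ in the integral costs $\lap1+\omega^{s+\alpha}y^{-\alpha}$, by \eqref{vtan}.
\item Replacing $g$ by its tangent plane changes the kernel by $O(|x-\zeta|^{1-n-\alpha})$, since $g\in C^2$. This costs $O(1)$.
\end{itemize}
Hence, for a fixed $\gamma<\min\{s,2\alpha-1\}$ and small $y$, we have $|\cL\bar v|\le C\omega^{s+\gamma}y^{-\alpha}$.

Let $m=(1+|\nabla g(x_0')|^2)^{1/2}$ and $a=\beta(x_0')/m$. The function $V_a(y/m)$ solves the homogeneous equation in the same half-space. After a cut-off it has a smooth right-hand side, which is uniformly bounded by its positivity and \eqref{test}. Since $V_a$ is close to $y_+^s$, it satisfies the hypotheses on $v$ in Proposition \ref{BH}, with a constant gauge. So there is $q$ with
\begin{equation}\label{compare}
|\hat v(x_0',y)-qV_a(y/m)|\le C(y+1/\lambda)^{s+\gamma}\quad\text{for }0<y<1 .
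\end{equation}

Take Laplace transforms at $\lambda$ and at $2\lambda$. Those of $\hat v$ are $\gap\lambda^{-1-s}$. Thus, with $\delta=\gamma/2$,
\[
I(x_0',j\lambda)=\frac{q\,e^{-j\lambda g(x_0')}}{(j\lambda)^2\kappa_a(jm\lambda)}\big(1+O(\lambda^{-\delta})\big),\qquad j=1,2 .
\]
The formula now follows from \eqref{fristedt}, since $am^{1/p}=\tilde\beta$.

At the origin we can let $\lambda\to\infty$ in \eqref{compare}. This gives $v(ye_n)=qy^s+O(y^{s+\gamma})$, and $q>0$ because $v(ye_n)\gap y^s$. Together with \eqref{shape} and \eqref{H}, this gives (III).
\end{proof}

\begin{lemma}\label{theta}
The function $\Theta-E_p$ is of class $C^k$.
\end{lemma}

\begin{proof}
We have $\E J(S_\tau+a\tau)\le\min\{J(a\tau)+C\tau,\ C\tau^{-1/\alpha}\}$, so $\Theta$ is bounded. Since $\widehat J(\xi)=((1+i\xi)(2+i\xi))^{-1}$, we get, for $\xi\neq0$,
\[
\widehat\Theta(\xi)=\int_0^\infty\frac{e^{-\tau^{1/p}|\xi|^\alpha}}{(\tau+i\xi)(2\tau+i\xi)}\,d\tau=-\Gamma(p+1)|\xi|^{-1-p}+O(|\xi|^{-1-2p}).
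\]
Here we used that the reciprocal of the denominator is $-\xi^{-2}+O(\tau|\xi|^{-3})$. Away from $\xi=0$, the first term is the Fourier transform of $E_p$. The lemma follows, because $k<2p$.
\end{proof}

\begin{proposition}\label{flat}
The conclusions of Theorem \ref{expansion} hold at every flat point. If $p\notin\N$, then $g\in C^p$ near that point.
\end{proposition}

\begin{proof}
Decreasing $\delta$, we have $\tilde\beta\in C^{1+\delta}$. Fix $\vartheta>0$ much smaller than $\delta$. Then take the loss $\eps$ in $\lap$ much smaller than $\vartheta(k-p)$. We show that the differences of order $k$ satisfy
\begin{equation}\label{diff}
\big|\Delta_{he}^k\big(g+E_p(\tilde\beta)\big)(x')\big|\le Ch^{p+\delta'}
\end{equation}
for some $\delta'>0$.

Suppose first that $|\beta(x')|\ge h^{1-\vartheta}$. Interpolating the bounds of Section \ref{S6}, we get, for $1\le j\le k$,
\[
|\partial_e^j\beta|\lap\ell^{\gamma_j-\alpha}=|\beta|^{1-j},\qquad|\partial_e^j\nabla g|\lap\ell^{\gamma_j-1}=|\beta|^{-j}.
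\]
So both $\partial_e^kg$ and $\partial_e^kE_p(\tilde\beta)$ are $\lap|\beta|^{p-k}$. The differences of $g$ and of $E_p(\tilde\beta)$ are therefore each $\lap h^{p+\vartheta(k-p)}$.

Suppose now that $|\beta(x')|\le h^{1-\vartheta}$. We use Lemma \ref{oneD} with $\lambda^{1/p}=h^{2\vartheta-1}$, so that $\lambda\ell\le Ch^{p\vartheta}$ on the segment. It gives
\[
g+E_p(\tilde\beta)=\frac1\lambda\log\frac{I(\cdot,\lambda)}{4I(\cdot,2\lambda)}-\frac1\lambda(\Theta-E_p)(\lambda^{1/p}\tilde\beta)+c_p\tilde\beta^p\log\lambda+O(\lambda^{-1-\delta}),
\]
where the third term is present only for even $p$.

Replacing $\tilde\beta$ on the right by its linearization at $x'$ costs $O(h^{p+\delta-C\vartheta})$, and the last term is no larger. After this replacement, the third term has zero $k$-th difference. By Lemmas \ref{laplace} and \ref{theta}, the first two terms have differences $\lap h^k\lambda^{k/p-1}=h^{p+2\vartheta(k-p)}$. This proves \eqref{diff}, and with it the $C^{p+\delta'}$ regularity.

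Let $p\notin\N$. In the second case, linearization and homogeneity give $|\Delta^k_{he}E_p(\tilde\beta)|\le Ch^p$. So $|\Delta_{he}^kg|\le Ch^p$ in both cases, and $g\in C^p$.

Finally, suppose that $\partial_{11}g(0)=\varkappa\ne0$. Then $g(te_1)$ is a polynomial minus $E_p(\varkappa t)$, up to $O(|t|^{p+\delta'})$. So it is not $C^\theta$ for any $\theta>p$.
\end{proof}

\section{Regularity of the free boundary}\label{S8}

\subsection{Regular points}

We take $x_0=0$. For a unit vector $e$, the function $u=(w-w(\cdot+he))/h$ satisfies, by \eqref{height},
\begin{equation}\label{quot}
\cL^ru\le-\big(F_r(\cdot+he)-F_r\big)/h\quad\text{in }\{u>0\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(a)]
In case (I), integrating $\partial_tw=F$ along the negative $t$-axis gives $F(0)=a\nu_1<0$. So $\partial_tw\le-c$ in $\Omega$ near $0$. Since $w$ is Lipschitz, $\Omega=\{t<\tau(z)\}$ with $\tau$ Lipschitz, and Proposition \ref{transversal} applies.

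In case (II), semiconvexity gives $\nabla w=2a(x\cdot\nu)_+\nu+o(|x|)$. Hence, in $B_{Cr}$,
\[
F_r=F+O(r^{2-\alpha}),\qquad|D^2F_r|\le Cr^{-\alpha}.
\]
Also $F=2a\nu_1x\cdot\nu+o(r)$ in $B_r\cap\{x\cdot\nu>r/2\}$. So $\nabla F_r=2a\nu_1\nu+o(1)$ in $B_{Cr}$.

Let $e\cdot\nu\ge\nu_1/2$. In \eqref{quot} the right-hand side is at most $-c$, while $u\le o(r)$. Lemma \ref{comparison}(a), applied to $u-c'|x-x_1|$ with $c'$ small, gives $u(x_1)\le0$. So $\partial_ew\ge0$ in $B_{Cr}$, for any fixed $C$ and small $r$.

Thus $\Omega=\{t>\tau(z)\}$ with $\tau$ Lipschitz. Since $\cL^r\partial_tw\ge c$ in $\Omega$, Lemma \ref{barriers}(b) and Proposition \ref{transversal} apply.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main}(b) and \ref{expansion}]
We show that (III), with $\nu=e_n$, implies that $0$ is a flat point. By semiconvexity,
\[
\nabla w=a(1+s)(x_n)_+^se_n+o(r^s)\quad\text{in }Q_r .
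\]
This gives the condition on $v_r$ in \eqref{H}. It also gives $\partial_nF_r\ge cr^{-s}$ and $\nabla_{x'}F_r=o(r^{-s})$ in $Q_{Cr}$. By \eqref{quot} and Lemma \ref{comparison}(b), for each $\eta>0$ we have $\partial_ew\ge0$ near $0$ whenever $e_n\ge\eta$. So $v\geq0$ near $0$, and $\Gamma$ is a graph with $\nabla g=o(1)$. It remains to estimate $\partial_tg$.

First, $g$ is semiconcave. Fix a small $r$, and for small $h\in\R^n$ consider
\[
u(x)=|h|^{-2}\big(2w(x-A|h|^2e_n)-w(x+h)-w(x-h)\big).
\]
Then $u\le C$ near $0$, independently of $A$, and $\cL^ru\le C_r-cAr^{-s}$ where $u>0$. For $A$ large, Lemma \ref{comparison}(b) gives $u\le0$ in $Q_r$. Hence $D^2g\le C$.

Second, $g(\pm r^\alpha e_1)=o(r)$. The upper bound follows from (III). Suppose that $g(\pm r^\alpha e_1)\le-\delta r$ along a sequence $r\to0$. By semiconcavity, and since $r^{2\alpha}=o(r)$, the set $\Omega$ contains
\[
\{r^\alpha<\pm t<2r^\alpha,\ |z+\tfrac12\delta re_n|<\tfrac14\delta r\}.
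\]
There $\cL^{\delta r/4}v\ge cr^{-s}$, while $v=o(r^s)$ in $Q_{Cr}\cap\{x_n\le0\}$. This contradicts \eqref{test}.

So $g=o(r)$ in $Q_r$, and semiconcavity gives $|\partial_tg|\le o(r^{1-\alpha})+Cr^\alpha=o(r^{1-\alpha})$ there. Thus $0$ is flat. By Proposition \ref{first}, every nearby free boundary point is either flat or covered by Proposition \ref{transversal}. The theorems now follow from Proposition \ref{tangential}, Lemma \ref{oneD} and Proposition \ref{flat}.
\end{proof}

\subsection{The counterexample}

\begin{proof}[Proof of Theorem \ref{example}]
\emph{Step 1. A convex solution.} The operator $-\cL^1$ generates a L\'evy process $X_\tau$ with bounded jumps and velocity $-e_1$, killed at a rate $\kappa_0>0$. For large $N$, let
\[
f_N=\frac{|x|^2-N^2}{2N},\qquad w_N(x)=\sup_{\mathsf T}\ \E\int_0^{\mathsf T}e^{-\kappa_0\tau}f_N(x+X_\tau)\,d\tau ,
\]
where $\mathsf T$ ranges over stopping times. By the theory of optimal stopping \cite{PS06}, $w_N$ solves $\min\{\cL^1w_N-f_N,w_N\}=0$, and it is optimal to stop on entering $\mathcal C_N=\{w_N=0\}$. Each expectation is a convex quadratic polynomial in $x$. So $w_N$ is convex, and $\mathcal C_N\subset\overline B_N$ is an intersection of balls of radius at most $N$. After a cut-off, $w_N$ is a local solution in the sense of Section \ref{S2}.

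Let $|x_N|\le N$ and $(x_N)_n\ge N-C$. Along a subsequence, $f_N(x_N+\cdot)\to x_n+c$. So $w_N(x_N+\cdot)$ converges locally uniformly to the corresponding value function $w_\infty(x_n)$, which is Lipschitz, convex, nondecreasing and not identically zero.

The function $F$ of \eqref{height} for $w_\infty$ is at most $x_n+C$, and it vanishes where $w_\infty>0$. Hence $\{w_\infty=0\}=\{x_n\le y_*\}$ for some $y_*\in\R$. On this set $F$ is strictly increasing, so it is negative for $x_n<y_*$. The functions $F$ converge locally uniformly. Integrating $\partial_tw_N=F$, we see that $\mathcal C_N-x_N$ eventually contains every compact subset of $\{x_n<y_*\}$.

Taking $x_N=Ne_n$ shows that $\mathcal C_N$ has interior and reaches the height $N-C$. From now on $x_N$ is the highest point of $\mathcal C_N$, and we move it to the origin. Then $y_*=0$. Since $\cL^1w_\infty'=1$ for $x_n>0$, the barriers $(x_n)_+^s\pm(x_n)_+^{3s/2}$ show that $w_\infty'$ is comparable to $(x_n)_+^s$ near $0$. By convexity, $\nabla w_N\to\nabla w_\infty$ and $\nabla g_N\to0$ locally uniformly.

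\emph{Step 2. The obstacle.} Fix a large $N$ and drop the index. The function $\lambda=\cL^1w-f$ is bounded, nonnegative, nonzero and supported in $\mathcal C$. Its potential $u=\int_0^\infty e^{-\tau\cL}\lambda\,d\tau$ is positive, is smooth outside $\mathcal C$, and vanishes at infinity.

Let $\chi$ be a cut-off equal to $1$ on a large ball. Near $\mathcal C$, the function $\cL(u-\chi w)=K_1*(\chi w)-f$ is smooth, and therefore so is $u-w$. Let $\varphi=\chi_1(u-w)$, where the cut-off $0\le\chi_1\le1$ equals $1$ near $\mathcal C$ and is supported close to it. Then $u-\varphi=\chi_1w+(1-\chi_1)u$. So $u$ solves \eqref{OP}, with contact set $\mathcal C$.

We show that $g\notin C^\theta$ at $0$ for $\theta>p$. If $g$ is differentiable at $0$, then $\nabla g(0)=0$ and $g(x')\le-|x'|^2/(2N)$.

\emph{Step 3. The case $s>\frac14$.} By Step 1, \eqref{H} holds with fixed $C_0$ and $R_0$, and with $\eta$ and $r_1$ as small as we like, once $N$ is large. By Proposition \ref{first} the origin is flat, and by Lemma \ref{oneD} it is regular. Since $\partial_{11}g(0)\le-1/N$, Proposition \ref{flat} applies.

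\emph{Step 4. The case $s<\frac14$.} Suppose that $g\in C^1$. As $\alpha<\frac12$, we have $X_\tau+\tau e_1=o(\tau^2)$ almost surely as $\tau\to0$; see \cite[Chapter VIII]{Ber96}. So $\mathsf T=\inf\{\tau>0:X_\tau\in\mathcal C\}$ is almost surely positive.

The quadratic polynomial $P$ associated with $\mathsf T$ is then strictly convex, and $P\le w$. The Markov property at small times gives $P(0)\geq0$, so $P(0)=0$. Since $P\le0$ on $\mathcal C$, we also have $\partial_tP(0)=0$. Therefore $w(te_1)\ge ct^2$, and by convexity $F(te_1)\ge ct$ for small $t>0$.

But $F\le0$ on $\mathcal C$ and $F\in C^{1-\alpha}$. Hence $|g(te_1)|\ge ct^p$. As $p<2$, this excludes $C^\theta$ for every $\theta>p$.

\emph{Step 5. The case $s=\frac14$.} Here $p=2$. Suppose that $g\in C^2$, with $\varkappa=-\partial_{11}g(0)>0$. Near $0$ we have $v\ge0$ and $\cL^1v\ge\frac12$ in $\Omega$. The barrier $c((x_n)_+^s-|x|^2)$ gives $v_r\ge cr^s$. So there is a sequence $r\to0$ with $v_R\le2(R/r)^{3s/2}v_r$ for all $R\ge r$.

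Let $\tilde w=w(D_r\cdot)/(rv_r)$ and $\tilde v=\partial_n\tilde w$. On bounded sets, these functions are uniformly bounded and $\tilde w$ is convex. The free boundaries converge in $C^1_{\rm loc}$ to $\{x_n=-\varkappa t^2/2\}$. In the equations for $\tilde v$ and $\partial_{tt}\tilde w$, the right-hand sides are $o(1)$. So is the contribution from outside any fixed neighbourhood of the origin in the original variables.

Since $\|\tilde v\|_{Q_1}=1$, we have $\tilde w\ge\frac12$ at some point of $Q_2$. For $x'$ in a bounded set and $H$ large, that point is the midpoint of $(x',H)$ and a contact point. Hence $\tilde w(x',H)\ge1$, and $\tilde v\ge c$ above the height $H$. Thus $\cL_\mu^1\tilde v\ge c$ on bounded subsets of $\{\tilde w>0\}$.

Fix a large $t_0$. By Lemma \ref{barriers}(b) with $\iota=0$, we have $\tilde v\ge c$ up to the piece of the free boundary with $|t+t_0|<1$ and $|x''|<1$. So $\partial_t\tilde w$ jumps there, and the measure $\partial_{tt}\tilde w$ is at least $c\,\mathcal H^{n-1}$ on that piece.

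Now suppose that $\partial_{tt}w\ge Av$ near $0$, which is true for $A=0$. Let $h=\partial_{tt}\tilde w-A\tilde v\ge0$. Testing where $\tilde v\ge c$ shows that $A\le C$.

Through the kernel, the singular part of $h$ acts as a source of size $c$ in $\{x_n>1\}$, for $|t+t_0|<\frac12$. By Duhamel's formula, $h\ge c$ in a fixed cylinder in $\{x_n>1\}$ that covers all times $|t|<t_0/2$. Hence $K_1\star h\ge c$ in $Q_C$. For small $\delta$, the function $u=\delta\tilde v-h\mathbf 1_{\{\tilde w>0\}}$ therefore satisfies
\[
u\le\delta\tilde v,\qquad\cL^1_\mu u\le C\delta-c+o(1)\qquad\text{in }Q_C\cap\{\tilde w>0\}.
\]
By Lemma \ref{comparison}(b), $u\le0$ in $Q_1$. That is, $\partial_{tt}w\ge(A+\delta)v$ near $0$, with $\delta$ independent of $A$. Iterating contradicts $A\le C$. So $g\notin C^2$.
\end{proof}

\end{document}
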